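\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax bounds for Gaussian location mixtures via sine waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Guntuboyina that the minimax squared $L^2$ risk for Gaussian location mixtures on $\R^d$ has order $(\log n)^{d/2}/n$. The lower bound rests on one observation: a normal density of variance two, slightly modulated by sine waves of frequency up to a small multiple of $\sqrt{\log n}$, is still a Gaussian location mixture. No Hermite polynomials are needed. Copies of the same family, placed on a lattice, give both of their lower bounds for the squared Hellinger loss. We obtain $(\log n)^d/n$ for sub-Gaussian mixing measures and $n^{-p/(p+d)}$ for mixing measures with bounded $p$th moment. The last bound improves theirs by the factor $(\log n)^{3d/2}$.
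\end{abstract}

\section{Introduction}

Fix $d\ge1$, write $\phi_s$ for the density of $\mathcal N(0,sI_d)$, and put $\phi=\phi_1$. A Gaussian location mixture is a density
\[
(\phi*G)(x)=\int\phi(x-u)\,dG(u),\qquad x\in\R^d,
\]
whose mixing measure $G$ is a probability measure on $\R^d$. We write $\FF_d$ for the set of all such densities, and $\FF_\GG$ for those with $G$ in a given class $\GG$. Given $n\ge2$ independent observations $X_1,\dots,X_n$ from an unknown $f\in\FF\subseteq\FF_d$, the minimax risk for a loss $\rho$ is
\[
R_n(\FF,\rho):=\inf_{\hat f_n}\sup_{f\in\FF}\E_f\,\rho(\hat f_n,f).
\]

Consider first the loss
\[
L^2(f,g):=\int(f-g)^2 .
\]
Kim and Guntuboyina \cite[Theorem 2.1]{KG} showed that $R_n(\FF_d,L^2)$ has order $(\log n)^{d/2}/n$. In dimension one, the two halves of this statement are due to Ibragimov \cite{Ibr} (upper) and Kim \cite{Kim} (lower).

For the loss
\[
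h^2(f,g):=\int\big(\sqrt f-\sqrt g\big)^2
\]
the tails of $G$ matter, and \cite{KG} treats two classes of mixing measures:
\begin{enumerate}
\item $\GG_1(\Gamma)$, defined by $G\{\|u\|>t\}\le\Gamma e^{-t^2/\Gamma}$ for every $t>0$;
\item $\GG_2(p,K)$, defined by $\int\|u\|^p\,dG(u)\le K^p$.
\end{enumerate}
For large enough $\Gamma$ and $K$, Theorems 2.2 and 2.3 of \cite{KG} state that
\begin{align}
R_n(\FF_{\GG_1(\Gamma)},h^2)&\ge c_d\,(\log n)^d/n,\label{kg.sg}\\
R_n(\FF_{\GG_2(p,K)},h^2)&\ge c_{d,p}\,n^{-p/(p+d)}(\log n)^{-3d/2}.\label{kg.mom}
\end{align}
The upper bounds of Zhang \cite{Zha} and of Saha and Guntuboyina \cite{SG} match these up to logarithms. The sub-Gaussian rate $(\log n)^d/n$ has recently been shown to be attainable; see \cite{CW,HM} for $d=1$ and Wang and Li \cite{WL} for all $d$.

The difficulty in \cite{KG} lies in the lower bounds. The earlier proofs we know of the $L^2$ lower bound and of \eqref{kg.sg} perturb a Gaussian mixing density by rescaled Hermite functions. This method was introduced in \cite{Kim}, extended in \cite{KG}, and adapted again in \cite{WL}. Polyanskiy and Wu \cite{PW} use a related construction with eigenfunctions of a Mehler kernel. The proofs in \cite{Kim,KG} require Cram\'er's inequality for Hermite polynomials and a formula for the Fourier transforms of the perturbations. For the $L^2$ loss they also require a base variance that grows with $n$ and a separate tail estimate for the $\chi^2$ integral. For \eqref{kg.sg} they require a further convolution identity. The bound \eqref{kg.mom} comes from a third, unrelated construction.

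Here one family of densities does all the work. It is built from the identity
\begin{equation}\label{key}
\int\phi(x-u)\,\phi(u)\sin\ip{2k}{u}\,du=e^{-\|k\|^2}\phi_2(x)\sin\ip kx,\qquad k,x\in\R^d,
\end{equation}
which is obtained by completing a square. Sines are odd, bounded and orthogonal, and these three properties give the hypotheses of Assouad's lemma directly. The rates then have a plain meaning. There are about $(\log n)^{d/2}$ integer frequencies $k$ for which the damping factor $e^{-\|k\|^2}$ is well above $n^{-1/2}$, and each adds order $1/n$ to the risk. Under the Hellinger loss, this count is multiplied by the number of separate locations at which the tail condition lets us repeat the construction.

Section \ref{sec:main} states the three theorems and describes the ideas behind them and their sources. Section \ref{sec:proofs} contains the proofs, which use no result from the papers above.

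\section{Main Results}\label{sec:main}

We begin with the $L^2$ rate, which is \cite[Theorem 2.1]{KG}.

\begin{theorem}\label{thm:l2}
For each $d\ge1$ there are $c_d,C_d\in(0,\infty)$ such that, for all $n\ge2$,
\[
c_d\frac{(\log n)^{d/2}}{n}\le R_n(\FF_d,L^2)\le C_d\frac{(\log n)^{d/2}}{n}.
\]
\end{theorem}

The upper bound is the classical Fourier cut-off argument, as in \cite{Ibr,Kim,KG}, and we claim nothing new for it. For the lower bound we keep the plan of \cite{Kim,KG}, which is to apply Assouad's lemma to small odd perturbations of a Gaussian mixing density. The simplification comes from choosing the perturbations by \eqref{key}. Trigonometric perturbations are classical in lower bounds for smooth densities \cite{EP}, and oscillating perturbations are standard in deconvolution \cite{CH,Fan}. We have not seen them used for the present problem.

Next comes the sub-Gaussian bound \cite[Theorem 2.2]{KG}.

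\begin{theorem}\label{thm:sg}
For each $d\ge1$ there is $c_d>0$ such that, for all $n\ge2$ and $\Gamma\ge1/c_d$,
\[
R_n(\FF_{\GG_1(\Gamma)},h^2)\ge c_d\frac{(\log n)^d}{n}.
\]
\end{theorem}

To prove it, we place a copy of the family from Theorem \ref{thm:l2} at each of about $(\log n)^{d/2}$ lattice points. Each copy has weight $n^{-1/2}$, and the remaining mixing mass sits at the origin. The perturbations then form a Gabor system \cite{Gab}, and we control their overlaps by the usual diagonal dominance argument. Hypercubes built on well-separated points also appear in \cite{SG,KG}, where single atoms are displaced.

The last theorem is \cite[Theorem 2.3]{KG} without its logarithmic factor.

\begin{theorem}\label{thm:mom}
For each $d\ge1$, $p>0$ and $K>0$ there is $c_{d,p,K}>0$ such that, for all $n\ge2$,
\[
R_n(\FF_{\GG_2(p,K)},h^2)\ge c_{d,p,K}\,n^{-p/(p+d)}.
\]
\end{theorem}

The class grows with $K$, so the constant $c_{d,p,1}$ serves for all $K\ge1$, and \eqref{kg.mom} follows. The proof is that of Theorem \ref{thm:sg} with other parameters: about $n^{d/(p+d)}$ lattice points, each with one frequency and with weight of order $1/n$. Spending a moment constraint on a small amount of distant mass is a familiar device; compare \cite{SW} for Poisson mixtures.

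\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Throughout, $Z\sim\mathcal N(0,I_d)$, and
\[
Q:=[-\pi,\pi]^d,\qquad \kappa:=\min_{x\in Q}\phi_2(x)>0 .
\]
An estimator may discard observations, so $R_n$ is nonincreasing in $n$. It therefore suffices to prove each lower bound for large $n$; the finitely many other values are covered by decreasing the constant.

To prove \eqref{key}, complete the square to get $\phi(x-u)\phi(u)=\phi_2(x)\phi_{1/2}(u-x/2)$. The characteristic function of $\mathcal N(x/2,I_d/2)$ at $2k$ is $e^{i\ip kx-\|k\|^2}$, and taking imaginary parts gives \eqref{key}.

We use the following standard form of Assouad's lemma (see \cite[Chapter 2]{Tsy}), and include its proof. Let $\Upsilon$ denote the Hamming distance.

\begin{lemma}[Assouad]\label{lem:assouad}
Let $\rho$ be $L^2$ or $h^2$, let $\delta>0$, and let $f_\alpha\in\FF$ for $\alpha\in\{0,1\}^N$. Suppose that $\rho(f_\alpha,f_\beta)\ge\delta\,\Upsilon(\alpha,\beta)$ for all $\alpha,\beta$, and that $h^2(f_\alpha,f_\beta)\le1/(4n)$ whenever $\Upsilon(\alpha,\beta)=1$. Then $R_n(\FF,\rho)\ge N\delta/16$.
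\end{lemma}

\begin{proof}
Given $\hat f_n$, let $\hat\alpha$ minimize $\beta\mapsto\rho(\hat f_n,f_\beta)$. The triangle inequality for $\sqrt\rho$ gives $4\rho(\hat f_n,f_\alpha)\ge\rho(f_{\hat\alpha},f_\alpha)\ge\delta\,\Upsilon(\hat\alpha,\alpha)$. If $\alpha$ and $\beta$ differ only in coordinate $j$, the corresponding laws of the sample satisfy
\[
\mathrm{TV}(\PP_\alpha,\PP_\beta)\le h(\PP_\alpha,\PP_\beta)\le\sqrt n\,h(f_\alpha,f_\beta)\le1/2,
\]
so $\PP_\alpha(\hat\alpha_j\ne\alpha_j)+\PP_\beta(\hat\alpha_j\ne\beta_j)\ge1/2$. Hence the average over $\alpha$ of $\E_\alpha\Upsilon(\hat\alpha,\alpha)$ is at least $N/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:l2}}

\emph{Upper bound.} The characteristic function $\psi$ of any $f\in\FF_d$ satisfies $|\psi(t)|\le e^{-\|t\|^2/2}$. Its empirical version $\psi_n(t):=n^{-1}\sum_j e^{i\ip t{X_j}}$ satisfies $\E_f|\psi_n(t)-\psi(t)|^2\le1/n$. Let $B:=\{t:\|t\|^2\le2\log n\}$ and define the real-valued estimator
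\[
\hat f_n(x):=(2\pi)^{-d}\int_Be^{-i\ip tx}\psi_n(t)\,dt .
\]
Outside $B$ we have $|\psi(t)|^2\le n^{-1}e^{-\|t\|^2/2}$. Plancherel's theorem now gives
\[
(2\pi)^d\,\E_fL^2(\hat f_n,f)=\int_B\E_f|\psi_n-\psi|^2+\int_{B^c}|\psi|^2\le\frac{\mathrm{vol}(B)+(2\pi)^{d/2}}{n}\le C_d\frac{(\log n)^{d/2}}{n}.
\]

\emph{Lower bound.} The next lemma constructs the family used in all three theorems. Its parameter $\lambda$ plays the role of a sample size.

\begin{lemma}\label{lem:sine}
Let $m\ge1$ be an integer, let $\lambda\ge e^{4dm^2}$, and let $J:=\{1,\dots,m\}^d$. For $\alpha\in\{0,1\}^J$ put
\[
g_\alpha(x):=\phi_2(x)\Big(1+\frac1{2\sqrt\lambda}\sum_{k\in J}\alpha_k\sin\ip kx\Big).
\]
Then:
\begin{enumerate}
\item[(a)] $g_\alpha=\phi*\gamma_\alpha$ for a probability density $\gamma_\alpha\le2\phi$;
\item[(b)] $h^2(g_\alpha,g_\beta)\le1/(8\lambda)$ whenever $\Upsilon(\alpha,\beta)=1$;
\item[(c)] $\int_Q(g_\alpha-g_\beta)^2\ge\kappa^2\,\Upsilon(\alpha,\beta)/(2\lambda)$ for all $\alpha,\beta$.
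\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{key}, $g_\alpha=\phi*\gamma_\alpha$ with
\[
\gamma_\alpha(u):=\phi(u)\Big(1+\frac1{2\sqrt\lambda}\sum_{k\in J}\alpha_ke^{\|k\|^2}\sin\ip{2k}u\Big).
\]
Since $\sum_{k\in J}e^{\|k\|^2}\le m^de^{dm^2}\le e^{2dm^2}\le\sqrt\lambda$, we have $\phi/2\le\gamma_\alpha\le3\phi/2$. Since the sines are odd, $\int\gamma_\alpha=1$.

(b) The bound $\gamma_\alpha\ge\phi/2$ gives $g_\alpha\ge\phi_2/2$ for every $\alpha$. If $\Upsilon(\alpha,\beta)=1$, then $|g_\alpha-g_\beta|\le\phi_2/(2\sqrt\lambda)$, so
\[
h^2(g_\alpha,g_\beta)=\int\frac{(g_\alpha-g_\beta)^2}{(\sqrt{g_\alpha}+\sqrt{g_\beta})^2}\le\int\frac{\phi_2^2/(4\lambda)}{2\phi_2}=\frac1{8\lambda}.
\]

(c) The functions $\sin\ip kx$, $k\in J$, are orthogonal on $Q$, each with squared norm $(2\pi)^d/2\ge2$. Therefore
\[
\int_Q(g_\alpha-g_\beta)^2\ge\frac{\kappa^2}{4\lambda}\int_Q\Big(\sum_{k\in J}(\alpha_k-\beta_k)\sin\ip kx\Big)^2dx\ge\frac{\kappa^2}{2\lambda}\Upsilon(\alpha,\beta).\qedhere
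\]
\end{proof}

For $n\ge e^{4d}$, take $\lambda=n$ and $m=\lfloor\sqrt{(\log n)/(4d)}\rfloor\ge1$. Lemmas \ref{lem:assouad} and \ref{lem:sine} give
\[
R_n(\FF_d,L^2)\ge\frac{\kappa^2m^d}{32\,n}\ge c_d\frac{(\log n)^{d/2}}{n}.
\]
This proves Theorem \ref{thm:l2}.\qed

\subsection{Proof of Theorem \ref{thm:sg}}

We first choose a lattice on which translates of $\phi_2$ overlap little. Fix a positive integer multiple $M$ of $4\pi$, depending only on $d$, so large that $\Lambda:=M\Z^d$ satisfies $\sum_{v\in\Lambda\setminus\{0\}}e^{-\|v\|^2/8}\le1/2$. Let
\[
\eta_v(x):=\frac{\phi_2(x+v)}{\phi_2(x)}=\exp\Big(-\frac{\|v\|^2+2\ip vx}{4}\Big).
\]
For $v\in\Lambda$ and $x\in Q$ we have $2|v_ix_i|\le2\pi|v_i|\le v_i^2/2$ in every coordinate. Thus $\eta_v(x)\le e^{-\|v\|^2/8}$, and
\begin{equation}\label{overlap}
\sum_{v\in\Lambda\setminus\{0\}}\eta_v(x)\le\frac12\qquad\text{for all }x\in Q.
\end{equation}
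The following lemma reduces both Hellinger bounds to a tail estimate for a single measure $H$.

\begin{lemma}\label{lem:copies}
Let $m\ge1$ and $r\ge\sqrt{\log n}$ be integers. Let $\lambda\ge e^{4dm^2}$, put $w:=\lambda/n$, and assume $wr^d\le1$. Define
\[
S:=\{M(r+1),M(r+2),\dots,2Mr\}^d,\qquad H:=\delta_0+w\sum_{a\in S}\mathcal N(a,I_d),
\]
where $\delta_0$ is the unit mass at the origin. If $\GG$ contains every probability measure $G\le H$, then
\[
R_n(\FF_\GG,h^2)\ge2^{-11}\kappa^2\,\frac{(rm)^d}{n}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=(\alpha^a)_{a\in S}$ with each $\alpha^a\in\{0,1\}^J$, so that $\alpha$ has $(rm)^d$ binary coordinates. With the densities of Lemma \ref{lem:sine}, put
\[
f_\alpha(x):=(1-wr^d)\,\phi(x)+w\sum_{a\in S}g_{\alpha^a}(x-a).
\]
By Lemma \ref{lem:sine}(a), $f_\alpha$ is a Gaussian location mixture whose mixing measure is at most $H$. Hence $f_\alpha\in\FF_\GG$.

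If $\Upsilon(\alpha,\beta)=1$, then $f_\alpha$ and $f_\beta$ differ in just one summand. Adding the same nonnegative number to two nonnegative numbers cannot increase the distance between their square roots. So Lemma \ref{lem:sine}(b) gives $h^2(f_\alpha,f_\beta)\le w/(8\lambda)=1/(8n)$.

For general $\alpha,\beta$, we bound $h^2(f_\alpha,f_\beta)$ from below on the disjoint cubes $a+Q$, $a\in S$. Let $x\in Q$. Since $\|a+x\|\ge2r$, we have $\phi(a+x)\le e^{-2r^2}\le1/n\le w$. Together with $g_{\alpha^b}\le2\phi_2$ and \eqref{overlap}, this gives
\begin{equation}\label{height}
f_\alpha(a+x)\le w+2w\sum_{v\in\Lambda}\phi_2(x+v)\le w+3w\,\phi_2(x)\le4w,
\end{equation}
and the same bound holds for $f_\beta$. Put $z_b:=g_{\alpha^b}-g_{\beta^b}$ for $b\in S$, and $z_b:=0$ for $b\in\Lambda\setminus S$. Each $z_b/\phi_2$ is $\Lambda$-periodic, so $z_b(x+v)=\eta_v(x)z_b(x)$ for $v\in\Lambda$. Consequently
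\[
(f_\alpha-f_\beta)(a+x)=w\Big(z_a(x)+\sum_{v\in\Lambda\setminus\{0\}}\eta_v(x)\,z_{a-v}(x)\Big).
\]
For fixed $x$, regard both sides as vectors indexed by $a\in S$. Each shifted vector $(z_{a-v}(x))_{a\in S}$ has Euclidean norm at most that of $(z_a(x))_{a\in S}$. The triangle inequality and \eqref{overlap} therefore give
\begin{equation}\label{dominance}
\sum_{a\in S}(f_\alpha-f_\beta)^2(a+x)\ge\frac{w^2}4\sum_{a\in S}z_a^2(x).
\end{equation}
Using \eqref{height}, \eqref{dominance} and Lemma \ref{lem:sine}(c) in turn,
\[
h^2(f_\alpha,f_\beta)\ge\frac1{16w}\sum_{a\in S}\int_{a+Q}(f_\alpha-f_\beta)^2\ge\frac w{64}\sum_{a\in S}\int_Qz_a^2\ge\frac{\kappa^2}{128\,n}\Upsilon(\alpha,\beta).
\]
Lemma \ref{lem:assouad} completes the proof.
\end{proof}

Note that $\|a\|\le Dr$ for all $a\in S$, where $D:=2M\sqrt d$. To prove Theorem \ref{thm:sg}, take
\[
\lambda=\sqrt n,\qquad m=\big\lfloor\sqrt{(\log n)/(8d)}\big\rfloor,\qquad r=\big\lceil\sqrt{\log n}\,\big\rceil,\qquad \Gamma_0:=16D^2 .
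\]
Then $w=n^{-1/2}$. For large $n$, the conditions on $m,r,\lambda$ in Lemma \ref{lem:copies} hold, and $r^2\le2\log n$. Thus $\|a+Z\|^2\le4D^2\log n+2\|Z\|^2$ for $a\in S$, and
\[
\int e^{\|u\|^2/\Gamma_0}\,dH(u)\le1+r^d\,n^{-1/2}\,n^{1/4}\,\E e^{2\|Z\|^2/\Gamma_0}.
\]
The expectation is finite because $\Gamma_0>4$, so the right side is at most $2$ for large $n$. By Markov's inequality, every probability measure $G\le H$ then satisfies $G\{\|u\|>t\}\le2e^{-t^2/\Gamma_0}$, and so lies in $\GG_1(\Gamma_0)$. Lemma \ref{lem:copies} gives
\[
R_n(\FF_{\GG_1(\Gamma_0)},h^2)\ge2^{-11}\kappa^2\frac{(rm)^d}n\ge c_d\frac{(\log n)^d}{n}.
\]
Since $\GG_1(\Gamma)$ grows with $\Gamma$, the theorem follows on decreasing $c_d$ so that $c_d\le1/\Gamma_0$.\qed

\subsection{Proof of Theorem \ref{thm:mom}}

Define $\epsilon>0$ by $e^{4d}\epsilon^{p+d}\,\E(D+\|Z\|)^p=K^p$, and take
\[
\lambda=e^{4d},\qquad m=1,\qquad r=\big\lfloor\epsilon\,n^{1/(p+d)}\big\rfloor .
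\]
For large $n$ we have $r\ge\sqrt{\log n}$ and $wr^d=e^{4d}r^d/n\le1$. Since $\|a+Z\|\le r(D+\|Z\|)$ for $a\in S$,
\[
\int\|u\|^p\,dH(u)\le\frac{e^{4d}}{n}\,r^{p+d}\,\E(D+\|Z\|)^p\le K^p .
\]
So $\GG_2(p,K)$ contains every probability measure $G\le H$, and Lemma \ref{lem:copies} gives
\[
R_n(\FF_{\GG_2(p,K)},h^2)\ge2^{-11}\kappa^2\frac{r^d}n\ge c_{d,p,K}\,n^{-p/(p+d)}.
\]
This proves Theorem \ref{thm:mom}.\qed

\end{document}
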